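\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\red}{\mathrm{red}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\rvd}{\mathrm{rvd}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
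\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NS}{NS}

\title[An arithmetic vanishing theorem for DT4]{Galois symmetry and an arithmetic vanishing theorem for Donaldson-Thomas invariants of Calabi-Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Oh-Thomas virtual cycle of a moduli space of sheaves on a Calabi-Yau 4-fold is algebraic, but its signs come from gauge theory. We prove that these signs are preserved by all field automorphisms of $\CC$ fixing $\sqrt{-1}$. We deduce that the reduced DT4 invariants, in any rank and with any insertions, vanish unless a discriminant computed from the Chern character is a square in a fixed field of definition. As a result, they vanish for almost all Chern characters on every projective hyperk\"ahler 4-fold of $K3^{[2]}$ type, and for almost all surface classes on the Fermat sextic. On a very general sextic containing a plane $P$, the surface counts in class $dH^2+mP$, $m\ne 0$, with insertions from $H$ and $P$ vanish unless $|m|$ is an odd square.
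\end{abstract}
\maketitle

\section{Introduction}\label{S1}

\subsection{Main results}
Let $X$ be a projective moduli space of stable sheaves or complexes of topological type $v$ on a Calabi-Yau 4-fold $W$. Its Donaldson-Thomas (DT4) invariants are integrals over the virtual cycle of Borisov-Joyce \cite{BJ} and Oh-Thomas \cite{OT}. This cycle is often zero, because an infinitesimal deformation of $W$ along which $v$ ceases to be a Hodge class gives a nowhere vanishing cosection of the obstruction sheaf. Kiem-Park \cite{KP} proved vanishing theorems of this kind and introduced reduced virtual cycles. These were used to count curves on hyperk\"ahler 4-folds by Cao-Oberdieck-Toda \cite{COT}, and were developed into a theory of surface counting by Bae-Kool-Park \cite{BKP}. Much is now known about curve classes (see for instance \cite{COT,KT}). For surfaces and for sheaves of higher rank, a basic question remains: once the cosections have been removed, for which $v$ can the invariants be nonzero?

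We show that there is a second obstruction. It is arithmetic, and in the basic examples it rules out almost every $v$.

The obstruction comes from the orientation, which is the one transcendental ingredient of the Oh-Thomas cycle. Orientations are obtained from a real Dirac operator on the space of all connections \cite{CL,CGJ,JU}; see \cite{Ka} for recent progress. We say that $W$ is \emph{orientable} if this construction applies, and we call the two resulting orientations of $X$ \emph{topological} (cf. Definition \ref{d:or}). For example, $W$ is orientable if $H^3(W,\ZZ)=0$. All invariants in this paper are taken with a topological orientation. Our first main result is that
\[ \textit{topological orientations are preserved by }\Aut(\CC/\QQ(i)) \]
(cf. Theorem \ref{t:gal}). In particular, 4-folds which are conjugate under this group have the same DT4 invariants (cf. Corollary \ref{c:conj}).

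The cosections are parametrized by the Hochschild cohomology $HH^2(W)$, which is $H^1(W,T_W)$ when $h^{2,0}(W)=0$. Their inner products form a symmetric bilinear form $\sB_v$ that depends linearly on the Chern character. The reduced virtual dimension involves only the rank of $\sB_v$. Our second main result concerns the discriminant $\Delta(v)$ of its nondegenerate part. Every orientable $W$ has a finitely generated field of definition $k$, independent of $v$, such that
\begin{equation}\label{e:main}
\begin{gathered}
\textit{all reduced DT4 invariants of type }v\textit{ vanish}\\
\textit{unless }\Delta(v)\textit{ is a square in }k
\end{gathered}
\end{equation}
(cf. Theorem \ref{t:van}). This applies to Gieseker stable sheaves of any rank and dimension and, when $H^1(\sO_W)=0$, to Hilbert schemes and stable pairs. There is also an exact version over any field of definition containing $i$ (cf. Theorem \ref{t:exact}). We obtain the following consequences.

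\begin{enumerate}
\item On any orientable projective hyperk\"ahler 4-fold, for example one of $K3^{[2]}$ type, the topological types with a nonzero reduced invariant have density zero. For classes generated by a polarization $h$ and $c_2(W)$, an explicit cubic in the Mukai vector must be zero or lie in one of finitely many square classes. The generating series counting surfaces in class $sh^2+tc_2(W)$, $s\neq0$, has only $O(\sqrt T)$ nonzero terms of degree at most $T$ in absolute value (cf. Theorem \ref{t:hk}).
\item On a very general sextic 4-fold containing a plane $P$, the reduced invariants counting surfaces in class $dH^2+mP$, $m\neq 0$, with insertions from $H$ and $P$ vanish unless $|m|$ is an odd square (cf. Theorem \ref{t:plane}).
\item On the Fermat sextic 4-fold, for all algebraic classes $\gamma$ of codimension two outside a set of density zero, all reduced invariants with $\ch_2=\gamma$ vanish, whatever the rank and the other Chern classes are (cf. Theorem \ref{t:fermat}).
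\end{enumerate}

The earlier vanishing theorems \cite{KP,BKP} use a cosection that is left in the obstruction sheaf, or the parity of the virtual dimension. In \eqref{e:main}, a maximal nondegenerate space of cosections has already been removed, and the reduced virtual dimension can be an arbitrarily large integer (cf. Example \ref{x:fano}).

We do not prove a converse: a square discriminant need not give a nonzero invariant. Also, \eqref{e:main} is a statement about numbers. The reduced cycle is shown to be Galois conjugate to its negative, and we do not claim that it is zero. So the criterion for the variational Hodge conjecture in \cite{BKP}, which only asks for a nonzero cycle, is not affected. However, for the classes excluded by \eqref{e:main} it cannot be verified by computing these invariants.

\subsection{Key ideas}
A reduced virtual cycle depends on an orientation of $X$ and on an orientation of the nondegenerate part of $\sB_v$. The second is a square root of $\Delta(v)$. Suppose that the first is defined over $k$ and the second is not. Then an automorphism of $\CC$ over $k$ changes the sign of the cycle, while it cannot change the degree of a zero-cycle. This gives \eqref{e:main}.

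The difficulty is to control the first orientation. Two bundles $E$ and $E'$ of the same topological type need not lie in a connected algebraic family. Their orientations are compared through a continuous isomorphism $g:E\to E'$, and a discontinuous automorphism of $\CC$ cannot be applied to $g$.

We proceed in two steps. First, a theorem of Balmer-Walter \cite{BW} on Witt groups of 4-folds shows that $\End E\oplus \End E'$ has an algebraic Lagrangian subbundle after stabilization. The graph of $g$ gives another Lagrangian, which is only continuous. We glue the two into an orthogonal bundle on $W\times\PP^1$, whose mod 2 index is the sign that we need (cf. Proposition \ref{p:formula}). Second, this bundle is pulled back, along the section $g$, from an \emph{algebraic} orthogonal bundle on $\Isom(E,E')\times\PP^1$. So we can use the Galois symmetry of profinite homotopy types, as in the work of Quillen \cite{Qu} and Sullivan \cite{Su} on the Adams conjecture. Corrected by an Adams operation, this symmetry respects algebraic orthogonal bundles and the mod 2 index (cf. Proposition \ref{p:KO}). It takes a continuous section to a $2$-adic one, which can be approximated by continuous sections.

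The mod 2 index was brought into algebraic geometry by Atiyah \cite{At}, and real K-theory was used to study Witt groups of complex varieties by Totaro \cite{To2}. The reduction by a nondegenerate space of cosections is that of \cite{BKP}, building on \cite{KL,KP}.

\subsection{The layout}
Orientations are reviewed in \S\ref{S2}. In \S\ref{S3}, we express the comparison of orientations as a mod 2 index. In \S\ref{S4}, we study the Galois action on real K-theory, and in \S\ref{S5} we prove the Galois invariance of topological orientations. The vanishing theorem is proved in \S\ref{S6}. It is applied to hyperk\"ahler 4-folds and sextic 4-folds in \S\ref{S7}.

\subsection{Convention and notation}
A Calabi-Yau 4-fold is a smooth connected complex projective 4-fold $W$ with a nowhere vanishing 4-form $\omega$. Chern classes in Hodge cohomology and the trace $\int_W:H^4(\Omega^4_W)\to\CC$ have their algebraic normalizations. Chow groups have rational coefficients unless stated otherwise. We also adopt the following conventions.
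\begin{enumerate}
\item $K$ and $KO$ denote topological K-theory, in degree zero if no degree is shown. The \emph{topological type} of a perfect complex is its class in $K(W)$. These classes form a finitely generated subgroup $K_\alg(W)$.
\item $\sigma$ denotes a field automorphism of $\CC$ fixing $i=\sqrt{-1}$. The conjugate of an algebraic object $Y$ is $Y^\sigma$.
\item A subfield $k\subset\CC$ always contains $i$. The \emph{discriminant} of a nondegenerate quadratic space over $k$ is its determinant in $k^*/k^{*2}$. It equals $1$ for split spaces and for the zero space.
\item A \emph{universal constant} is a power of $i$ that depends only on the dimensions of the cohomology groups of the algebraic bundles involved. It is unchanged by $\sigma$. For this reason, the sign conventions for determinant lines will not matter.
\end{enumerate}

\section{Orientations}\label{S2}

This section fixes the facts about orientations that we need. The references are \cite{CL,CGJ,JU}.

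\subsection{Orthogonal bundles}\label{S2.1}
Let $G$ be a continuous complex vector bundle on $W$ with a nondegenerate symmetric bilinear form. It has a positive definite real form $G_\RR$. A Ricci-flat metric and $\omega$ give $W$ a spin structure, so a metric connection on $G_\RR$ gives a real Dirac operator
\[ D_G:\Gamma(S^+\otimes G_\RR)\lra\Gamma(S^-\otimes G_\RR). \]
Let $\chi(G)$ be its index and $\Or(G)$ the set of the two orientations of its determinant line. These do not depend on the choices, which form a contractible space. An isometry $G\cong G'$ induces a bijection $\Or(G)\cong\Or(G')$, and there is a product
\begin{equation}\label{e:sum}
\Or(G)\times\Or(G')\lra\Or(G\oplus G'),\qquad (o,o')\mapsto o\otimes o'.
\end{equation}
A \emph{Lagrangian} is a subbundle $\Lambda\subset G$ with $\Lambda=\Lambda^\perp$. Taking real parts identifies $\Lambda$ with $G_\RR$, which thus gets an orthogonal complex structure. For a connection preserving this structure, $D_G$ is complex linear. We denote the complex orientation by
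\begin{equation}\label{e:lag}
o(\Lambda)\in\Or(G).
\end{equation}

Suppose that $G$ is algebraic. For the Chern connection, $D_G\otimes\CC$ is a multiple of $\bar\partial+\bar\partial^*$. Hence $\chi(G)$ is the holomorphic Euler characteristic, and $\det D_G$ is a real form of the line $\det R\Gamma(G)$. Serre duality gives a nondegenerate quadratic form on this line. After multiplication by a universal constant, the unit vectors of $\det D_G$ become the two vectors of square $1$. We identify $\Or(G)$ with this pair of vectors. The identification is continuous in families, and it gives a bijection
\[ \sigma:\Or(G)\lra\Or(G^\sigma), \]
where the right hand side is formed on $(W^\sigma,\omega^\sigma)$.

\begin{lemm}\label{l:alg}
For algebraic orthogonal bundles and algebraic Lagrangians, \eqref{e:sum} and \eqref{e:lag} commute with $\sigma$.
\end{lemm}
\begin{proof}
Both constructions have algebraic counterparts, which commute with $\sigma$. These are the multiplicativity of $\det R\Gamma$ and the trivialization of $\det R\Gamma(G)$ given by the triangle
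\[ R\Gamma(\Lambda)\lra R\Gamma(G)\lra R\Gamma(\Lambda)^\vee[-4]. \]
It is enough to see that they agree with \eqref{e:sum} and \eqref{e:lag} up to universal constants. For \eqref{e:sum} this is clear on harmonic forms. For \eqref{e:lag}, both elements are continuous in families, so we may degenerate $G$ to $\Lambda\oplus\Lambda^\vee$. The kernel and cokernel of $D_G$ are then the real vector spaces underlying $H^{\mathrm{even}}(\Lambda)$ and $H^{\mathrm{odd}}(\Lambda)$. For a hermitian space $U$, the complex orientation of $U$ and the canonical generator of $\det(U\oplus U^\vee)$ differ by a power of $i$ depending only on $\dim U$.
\end{proof}

\subsection{Perfect complexes}\label{S2.2}
For a perfect complex $E$ on $W$, let $\Or(E)$ be the set of vectors of square $1$ in $\det R\Hom(E,E)$. These sets form an \'etale double cover of the moduli stack of perfect complexes. If $E$ is a vector bundle, then $\Or(E)$ is the set attached in \S\ref{S2.1} to the orthogonal bundle $\End E$ with its trace form. So a continuous isomorphism $g:E\to E'$ of vector bundles induces
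\[ g_*:\Or(E)\lra\Or(E'). \]

The Dirac operators $D_{\End E}$ define a double cover of the mapping space $\Map(W,BU\times\ZZ)$, whose set of components is $K(W)$. By \cite[Theorem 1.15]{CGJ}, its pullback to the moduli stack is identified with the cover $\Or$. This identification extends the one in \S\ref{S2.1} and is compatible with direct sums. That theorem is not affected by the erratum to \cite{CGJ}.

\begin{defi}\label{d:or}
We say that $W$ is \emph{orientable} if this double cover of $\Map(W,BU\times\ZZ)$ is trivial. Its two sections over a component $v$ then give the two \emph{topological orientations} of any family of complexes of type $v$. For $E,E'$ of the same topological type, we let
\[ t_{E,E'}:\Or(E)\lra\Or(E') \]
be the bijection that preserves these sections.
\end{defi}

By \cite[Theorem 12.6]{JU}, $W$ is orientable if $\int_W\bar x\cup Sq^2\bar x=0$ for the mod 2 reduction $\bar x$ of every $x\in H^3(W,\ZZ)$. This includes sextic 4-folds and 4-folds of $K3^{[2]}$ type, for which $H^3(W,\ZZ)=0$. The bijections $t_{E,E'}$ are transitive and have the following properties.
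\begin{enumerate}
\item[(T1)] If $E,E'$ are fibers of a family over $\bbA^1$, then $t_{E,E'}$ is given by the two algebraic sections of $\Or$ over $\bbA^1$.
\item[(T2)] We have $t_{E\oplus V,E'\oplus V}(o\otimes o_V)=t_{E,E'}(o)\otimes o_V$. Here the product $\Or(E)\times\Or(V)\to\Or(E\oplus V)$ comes from the duality between $R\Hom(E,V)$ and $R\Hom(V,E)$, and it commutes with $\sigma$.
\item[(T3)] For vector bundles, $t_{E,E'}=g_*$ for any continuous isomorphism $g:E\to E'$.
\end{enumerate}
By the compatibility with direct sums, orientability can be tested on one component. Thus $W$ is orientable if and only if $g_*=\id$ for all continuous automorphisms $g$ of $\sO_W^{\oplus r}$ and all large $r$.

\section{Comparing orientations by a mod 2 index}\label{S3}

The goal of this section is a formula for $g_*$ as an algebraic bijection multiplied by a characteristic number in real K-theory.

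\subsection{An algebraic Lagrangian}

\begin{lemm}\label{l:witt}
Let $E,E'$ be algebraic vector bundles on $W$ of the same topological type. Then there is an algebraic orthogonal bundle $G_0$ with an algebraic Lagrangian $\Lambda_0$ such that
\begin{equation}\label{e:G}
G=\End E\oplus\End E'\oplus G_0
\end{equation}
has an algebraic Lagrangian $\Lambda$.
\end{lemm}
\begin{proof}
The assertion is that the class $w$ of $\End E\oplus\End E'$ in the Witt group of $W$ is zero. Over the function field the two summands are isometric and $-1$ is a square. So $w$ vanishes at the generic point.

By \cite[\S10]{BW}, the generically trivial Witt classes on a regular 4-fold form a quotient of the last cohomology group of the Gersten-Witt complex. This group is generated by one class of order two for each closed point $x$, represented by the self-dual complex $\sO_x[-2]$. The residues of the forms $\langle1,-f\rangle$ over function fields of curves impose rational equivalence modulo $2$. Zero-cycles of degree zero form a divisible group, so the integral Chow group of zero-cycles modulo $2$ is $\ZZ/2$. Hence $w$ is zero or the class of a point.

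Serre duality gives $\chi(L^\vee)=\chi(L)$ for every perfect complex $L$, so $\chi$ modulo $2$ is well defined on the Witt group. It is odd on the class of a point. It is even on $w$ because $\chi(\End E)=\chi(\End E')$. Therefore $w=0$.
\end{proof}

\subsection{Two Lagrangians}
The spin structures of $W$ and $\PP^1=S^2$ give the mod 2 index
\begin{equation}\label{e:alpha}
\alpha:KO(W\times\PP^1)\lra KO^{-10}(\mathrm{pt})=\ZZ/2.
\end{equation}

\begin{defi}\label{d:hecke}
Let $(G,q)$ be an orthogonal bundle on a space $Y$, with Lagrangians $\Lambda_1,\Lambda_2$. Let $z$ be the coordinate on $\PP^1$. We define $G(\Lambda_1,\Lambda_2)$ to be the bundle on $Y\times\PP^1$ whose local sections are the sections of the pullback of $G$ which take values in $\Lambda_1$ at $z=0$, and have at most a simple pole at $z=\infty$ with leading coefficient in $\Lambda_2$. We equip it with the form $z^{-1}q$.
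\end{defi}

If $\Lambda_j'$ is a local Lagrangian complement of $\Lambda_j$, this bundle is $\Lambda_1\oplus z\Lambda_1'$ near $0$ and $z\Lambda_2\oplus\Lambda_2'$ near $\infty$. So $z^{-1}q$ is nondegenerate everywhere. The construction commutes with pullback in $Y$, and it is algebraic if the data are algebraic. We write $[G]\in KO$ for the class of the real form of an orthogonal bundle $G$.

\begin{lemm}\label{l:index}
For continuous Lagrangians $\Lambda_1,\Lambda_2$ of an orthogonal bundle $G$ on $W$, we have
\[ o(\Lambda_1)=(-1)^{\alpha[G(\Lambda_1,\Lambda_2)]+\chi(G)/2}\,o(\Lambda_2). \]
\end{lemm}
\begin{proof}
First consider Lagrangians $L_1,L_2$ in a quadratic vector space $U$ of dimension $2n$, and let $j=\dim L_1\cap L_2$. Then
\[ U(L_1,L_2)\cong(\sO(1)\oplus\sO(-1))^{\oplus j}\oplus\sO^{\oplus 2n-2j}, \]
and its real form has $w_2=j$ on $\PP^1$. The two Lagrangians induce the same orientation exactly when $j\equiv n$ modulo $2$. So the two orientations differ by
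\begin{equation}\label{e:fin}
(-1)^{w_2[U(L_1,L_2)]+n}.
\end{equation}

We reduce the lemma to this case. Take $\Lambda_j'=\overline{\Lambda}_j$. A real form of $G(\Lambda_1,\Lambda_2)$ consists of the vectors $\lambda+z\bar\lambda$, $\lambda\in\Lambda_1$, for $|z|\le1$, and the vectors $z\lambda+\bar\lambda$, $\lambda\in\Lambda_2$, for $|z|\ge1$. On the equator both descriptions give $z^{1/2}G_\RR$, which is $G_\RR$ twisted by the M\"obius line bundle. Thicken the equator to a cylinder $S^1\times[1,2]$. The real bundle is then obtained from this twist of $G_\RR$ on the cylinder by attaching $\Lambda_1$ and $\Lambda_2$ over two discs. The attaching maps are multiplication by $z^{1/2}$ and $z^{-1/2}$ in the respective complex structures $J_1$ and $J_2$.

Choose connections $A_s$ on $G_\RR$ for $s\in[1,2]$, such that $A_j$ preserves $J_j$. They define connections on all the slices $W\times\{z\}$. We can make all the operators $D_{A_s}$ surjective by adding maps from a fixed $\CC^m$ that are complex linear for $s=1,2$. Their kernels form a bundle over $[1,2]$. After trivializing it, we get a Euclidean space $U^+$ with two orthogonal complex structures. Let $U^-=\CC^m$ with its complex structure taken twice. By construction, the index bundle of the family over $\PP^1$ is the difference of the bundles obtained from $U^+$ and $U^-$ by the same gluing.

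By the index theorem for real families \cite{ASi}, $\alpha[G(\Lambda_1,\Lambda_2)]$ is the image of this index bundle under the pushforward $KO(S^2)\to KO^{-2}(\mathrm{pt})$, which is $w_2$. Now multiply the signs \eqref{e:fin} for $U^+$ and $U^-$, and use $\dim_\RR U^+-\dim_\RR U^-=\chi(G)$.
\end{proof}

In the situation of Lemma \ref{l:witt}, define a bijection $t_\Lambda:\Or(E)\to\Or(E')$ by
\[ o\otimes t_\Lambda(o)\otimes o(\Lambda_0)=o(\Lambda). \]
By Lemma \ref{l:alg}, we have
\begin{equation}\label{e:tL}
\sigma\circ t_\Lambda=t_{\Lambda^\sigma}\circ\sigma.
\end{equation}
Let $I=\Isom(E,E')\to W$ be the variety of fiberwise isomorphisms, and let $\varphi$ be the tautological isomorphism over $I$. The pullback of \eqref{e:G} to $I$ has a second algebraic Lagrangian
\[ \Gamma=\{(x,\,i\varphi x\varphi^{-1}):x\in\End E\}\oplus\Lambda_0. \]
We obtain an algebraic orthogonal bundle
\begin{equation}\label{e:cG}
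\cG=G|_I(\Lambda|_I,\Gamma)\quad\text{on } I\times\PP^1.
\end{equation}
A continuous isomorphism $g:E\to E'$ is the same as a continuous section $g:W\to I$.

\begin{prop}\label{p:formula}
There is a sign $\epsilon$, depending only on $\chi(\End E)$ and $\chi(G)$, such that for every continuous isomorphism $g:E\to E'$,
\begin{equation}\label{e:formula}
g_*=\epsilon\,(-1)^{\alpha((g\times\id)^*[\cG])}\,t_\Lambda.
\end{equation}
\end{prop}
\begin{proof}
Give $E'$ the metric and connection transported from $E$ by $g$. The index space of $\End E\oplus\End E'$ is then $U\oplus U$ for a virtual real vector space $U$ of dimension $\chi(\End E)$. The first summand of $g^*\Gamma$ makes it $U\otimes\CC$. Hence
\[ o(g^*\Gamma)=\pm\, o\otimes g_*o\otimes o(\Lambda_0), \]
with a sign depending only on $\chi(\End E)$. Since $(g\times\id)^*\cG=G(\Lambda,g^*\Gamma)$, the formula follows from Lemma \ref{l:index}.
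\end{proof}

\section{Galois symmetry of real K-theory}\label{S4}

We now construct an action of $\sigma$ on real K-theory that respects both $[\cG]$ and $\alpha$. The varieties in this section are smooth and quasi-projective, so they have the homotopy types of finite complexes.

Fix a prime $\ell$, and let $Y^\wedge$ be the pro-$\ell$ completion of the space $Y(\CC)$. By the comparison theorem of Artin-Mazur \cite{AM,Fr}, it is also the pro-$\ell$ completion of the \'etale homotopy type of the scheme $Y$. The isomorphism of schemes $Y^\sigma\to Y$ therefore gives an equivalence
\begin{equation}\label{e:AM}
(Y^\sigma)^\wedge\simeq Y^\wedge,
\end{equation}
natural in $Y$. Pro-$\ell$ completion commutes with products of finite complexes, by the K\"unneth formula modulo $\ell$. K-theory with coefficients in $\ZZ/\ell^n$ depends only on the completion. Passing to the limit, we get natural ring isomorphisms
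\[ \sigma_*:K(Y)\otimes\ZZ_\ell\lra K(Y^\sigma)\otimes\ZZ_\ell, \]
and likewise for $KO$ and for the groups relative to a Zariski open subset. They commute with complexification (cf. \cite{Qu,Su}).

The equivalence \eqref{e:AM} acts on $H^2(\PP^n,\ZZ_\ell)$ by a unit $u\in\ZZ_\ell^*$ that is independent of $n$. As $(\PP^\infty)^\wedge=K(\ZZ_\ell,2)$, it follows that $\sigma_*[\sO(1)]=[\sO(1)]^u$. Using the $\ell$-adic Adams operations, we put
\begin{equation}\label{e:sharp}
\sigma_\sharp=\psi^{1/u}\circ\sigma_*
\end{equation}
on both $K$ and $KO$. This is again a natural ring isomorphism commuting with complexification.

\begin{prop}\label{p:KO}
The isomorphisms \eqref{e:sharp} have the following properties, where $\ell=2$ in (2) and (3).
\begin{enumerate}
\item $\sigma_\sharp[V]=[V^\sigma]$ in $K(Y^\sigma)\otimes\ZZ_\ell$ for every algebraic vector bundle $V$ on $Y$.
\item $\sigma_\sharp[G]=[G^\sigma]$ in $KO(Y^\sigma)\otimes\ZZ_2$ for every algebraic orthogonal bundle $G$ on $Y$.
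\item $\alpha(\sigma_\sharp x)=\alpha(x)$ for every $x\in KO(W\times\PP^1)\otimes\ZZ_2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) This holds for $\sO_{\PP^n}(1)$ by \eqref{e:sharp}. Every line bundle is a ratio of pullbacks of such bundles, and the splitting principle gives the general case.

(2) We begin with a general observation. Let $H$ be a reductive group over $\QQ$. Let $B_j=U_j/H$ be the usual increasing sequence of algebraic approximations to $BH$, where $U_j$ is open in a representation and the codimension of its complement tends to infinity \cite{To1}. They are defined over $\QQ$. We claim:
\begin{enumerate}
\item[$(*)$] a compatible system of classes $x_j\in KO(B_j)\otimes\ZZ_2$ is zero if its complexification is zero.
\end{enumerate}
Indeed, the kernel of complexification is $\eta\cdot KO^1(B_j)\otimes\ZZ_2$, where $\eta$ generates $KO^{-1}(\mathrm{pt})$. For a compact Lie group, the equivariant $KO^1$ of a point is a sum of copies of $KO^1$, $K^1$ and $KSp^1$ of a point, all of which vanish. By the completion theorem \cite{ASe}, the inverse system $KO^1(B_j)$ is therefore pro-zero. This proves $(*)$.

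Take $H=O(n)$ and let $G_j$ be the universal orthogonal bundle on $B_j$. By (1), the classes $\sigma_\sharp[G_j]-[G_j]$ have zero complexification, so they vanish by $(*)$. For an $H$-torsor $Q\to Y$, consider the algebraic maps
\[ Y\longleftarrow (Q\times U_j)/H\lra B_j. \]
The two torsors have the same pullback. For large $j$ the left map has a continuous section, so it is injective on $KO$. This proves (2).

(3) We first treat Thom classes. Let $N$ be an algebraic vector bundle of rank $4m$ with a square root $L$ of $\det N$. Its structure group is
\[ H=\{(A,t)\in GL(4m)\times\mathbb{G}_m:\det A=t^2\}. \]
The underlying real bundle is spin of rank $8m$, and it has a Thom class $\theta_N\in KO(N,N-0)$ \cite{ABS}. The complexification of $\theta_N$ is, up to a fixed sign, the class of the Koszul complex of the zero section tensored with $L$. The group $K(N,N-0)$ is a direct summand of $K(\PP(N\oplus\sO))$, and there this class is algebraic. So it is respected by $\sigma_\sharp$, by (1). For the universal bundle $N_j$ on $B_j$, write $\sigma_\sharp\theta_{N_j}-\theta_{N_j}=x_j\theta_{N_j}$. The $x_j$ have zero complexification, so they vanish by $(*)$. Pulling back as in (2), we obtain
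\begin{equation}\label{e:thom}
\sigma_\sharp\theta_N=\theta_{N^\sigma}.
\end{equation}

Now choose an embedding $\imath:Y=W\times\PP^1\to\PP^n$ with $n\equiv1$ modulo $4$. The spin structures of $Y$ and $\PP^n$ correspond to the square roots $\sO_W\boxtimes\sO(-1)$ and $\sO(-\frac{n+1}2)$ of their canonical bundles \cite{At}. They give a square root of the determinant of the normal bundle $N$, whose rank is divisible by $4$. The Gysin map $\imath_*$ is the composition
\[ KO(Y)\xrightarrow{\ \theta_N\ }KO(N,N-0)\cong KO(\PP^n,\PP^n-Y)\lra KO(\PP^n). \]
The middle isomorphism is given by restricting from the deformation to the normal cone to two of its fibers. These restrictions are pullbacks by algebraic maps. Together with \eqref{e:thom}, this shows that $\imath_*$ commutes with $\sigma_\sharp$.

The ring $KO(\PP^n)$ is generated by the real bundle underlying $\sO(1)$ \cite{Fu}. This is the class of the orthogonal bundle $\sO(1)\oplus\sO(-1)$. By (2), $\sigma_\sharp$ is the identity on $KO(\PP^n)\otimes\ZZ_2$. Since $\alpha$ is $\imath_*$ followed by the mod 2 index of $\PP^n$, we obtain (3).
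\end{proof}

\begin{coro}\label{c:type}
If two perfect complexes on $W$ have the same topological type, then so do their conjugates on $W^\sigma$.
\end{coro}
\begin{proof}
Apply Proposition \ref{p:KO} (1) for all $\ell$, and use that $K(W^\sigma)$ is finitely generated.
\end{proof}

\section{Galois invariance of orientations}\label{S5}

Combining \S\ref{S3} and \S\ref{S4}, we prove our first main result.

\begin{theo}\label{t:gal}
Let $W$ be an orientable Calabi-Yau 4-fold and $\sigma\in\Aut(\CC/\QQ(i))$. Then $W^\sigma$ is orientable. For any perfect complexes $E,E'$ on $W$ of the same topological type, we have
\begin{equation}\label{e:gal}
\sigma\circ t_{E,E'}=t_{E^\sigma,E'^\sigma}\circ\sigma.
\end{equation}
In other words, the conjugate of a topological orientation is a topological orientation.
\end{theo}

The main case is the following.

\begin{lemm}\label{l:bundles}
Let $W$ be orientable. Let $E,E'$ be algebraic vector bundles of rank $r\ge5$, both continuously isomorphic to $L^{\oplus r}$ for a line bundle $L$. Then there are continuous isomorphisms $g':E^\sigma\to E'^\sigma$, and each of them satisfies $g'_*\circ\sigma=\sigma\circ t_{E,E'}$.
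\end{lemm}
\begin{proof}
The existence of $g'$ follows from Corollary \ref{c:type}, because $r$ is in the stable range. Choose $G$ and $\Lambda$ as in Lemma \ref{l:witt}, and form $I$ and $\cG$ as in \eqref{e:cG}. We use their conjugates on $W^\sigma$. By the assumption on $E$ and $E'$, the bundle $I\to W$ is fiber homotopy equivalent to $W\times U(r)$. Take $\ell=2$. Then $I^\wedge\simeq W^\wedge\times U(r)^\wedge$. So any section $s$ of $I^\wedge\to W^\wedge$ is homotopic to $(\id,y)$ for some
\[ y\in[W,U(r)^\wedge]=K^{-1}(W)\otimes\ZZ_2. \]
The continuous sections of $I\to W$ give the image of $K^{-1}(W)$, which is dense. Define
\[ f(s)=\alpha\big((s\times\id)^*[\cG]\big)\in\ZZ/2. \]

We claim that $f$ is constant. The homomorphism $\alpha$ factors through $KO\otimes\ZZ/2$, which embeds in $KO$ with $\ZZ/2$ coefficients. On complexes of dimension at most $10$, the latter is represented by a space $Z$ with finitely many nonzero homotopy groups, all finite $2$-groups. The class $[\cG]$ defines a map from $U(r)$ to $\Map(W\times\PP^1,Z)$, which is a space of the same kind. The value $f(s)$ depends only on the composition of $y$ with this map. Hence $f$ is locally constant in $y$ for the profinite topology. On continuous sections $g$, the function $f$ is constant by \eqref{e:formula}, because $g_*=t_{E,E'}$ does not depend on $g$. The claim follows by density. If $f_0$ denotes the constant value, then
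\begin{equation}\label{e:f0}
t_{E,E'}=\epsilon(-1)^{f_0}t_\Lambda.
\end{equation}

Now let $s$ be the section
\[ W^\wedge\simeq(W^\sigma)^\wedge\xrightarrow{\ g'\ }(I^\sigma)^\wedge\simeq I^\wedge \]
given by \eqref{e:AM}. By its definition, $(g'\times\id)^*\sigma_*=\sigma_*(s\times\id)^*$. Adams operations commute with $(g'\times\id)^*$, so the same identity holds for $\sigma_\sharp$. By Proposition \ref{p:KO} (2) and (3),
\[ \alpha\big((g'\times\id)^*[\cG^\sigma]\big)=\alpha\big((g'\times\id)^*\sigma_\sharp[\cG]\big)=\alpha\big(\sigma_\sharp(s\times\id)^*[\cG]\big)=f(s)=f_0. \]
Proposition \ref{p:formula} on $W^\sigma$ now gives $g'_*=\epsilon(-1)^{f_0}t_{\Lambda^\sigma}$, with the same $\epsilon$. We conclude by \eqref{e:tL} and \eqref{e:f0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gal}]
For $E=E'=\sO_W^{\oplus r}$, Lemma \ref{l:bundles} says that $g'_*=\id$ for all $g'$. So $W^\sigma$ is orientable. By (T3), \eqref{e:gal} holds for all pairs as in that lemma.

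We reduce an arbitrary pair to this case. By (T2), we may add the same complex to $E$ and $E'$. By (T1), we may move either of them in a family over $\bbA^1$. Represent $E$ by a bounded complex of vector bundles $E^j$. Scaling the differential moves $E$ to $\bigoplus E^j[-j]$. For a vector bundle $V$, the cones of the multiples of $\id_V$ join $V[j]\oplus V[j+1]$ to $0$. Hence $E\oplus E^{\mathrm{odd}}$ is joined to $E^{\mathrm{even}}$ by a chain of families over $\bbA^1$. Adding $E^{\mathrm{odd}}\oplus E'^{\mathrm{odd}}$ to both complexes, we may assume that $E$ and $E'$ are vector bundles.

Finally, choose an exact sequence $0\to V\to L^{\oplus r}\to E\to0$ with $L$ a line bundle and $r\ge5$. Then $E\oplus V$ and $E'\oplus V$ have the topological type of $L^{\oplus r}$. So they are continuously isomorphic to it, and Lemma \ref{l:bundles} applies.
\end{proof}

\section{Reduced virtual cycles and the vanishing theorem}\label{S6}

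From now on, $W$ is orientable. By a \emph{moduli space of type $v$} we mean a projective scheme $X$ which is open in the moduli space of simple perfect complexes of topological type $v$ without negative self-extensions. Moduli spaces of Gieseker stable sheaves are examples when there are no strictly semistable sheaves. If $H^1(\sO_W)=0$, so are the Hilbert schemes of subschemes of dimension at most two and the moduli spaces of stable pairs in \cite[\S1.3]{BKP}.

\subsection{Reduction by Hochschild cosections}\label{S6.1}
A class $\xi\in HH^2(W)$ acts on a perfect complex $E$ by an element $\xi_E\in\Ext^2(E,E)$. The Hochschild-Kostant-Rosenberg isomorphism, twisted by the square root of the Todd class, identifies
\[ HH^2(W)=H^2(\sO_W)\oplus H^1(T_W)\oplus H^0(\wedge^2T_W) \]
over any field of definition. It respects products and the action on Hochschild homology \cite{CRV}, and it takes the Hochschild Chern character to the Mukai vector \cite{Ca}. So for $E$ of type $v$,
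\begin{equation}\label{e:B}
\sB_v(\xi,\xi'):=\int_W\tr(\xi_E\circ\xi'_E)\,\omega=\int_W\Big((\xi\wedge\xi')\ctr\big(\ch(E)\sqrt{\td_W}\big)\Big)\,\omega.
\end{equation}
In particular $\sB_v$ depends only on $v$, and it is linear in $v$. Let $\rho(v)$ be its rank. When $h^{2,0}(W)=0$, this is the form $\sB_\gamma$ of \cite{BKP} for $\gamma=\ch_2(E)$.

Let $X$ be a moduli space of type $v$, let $\cE$ be the possibly twisted universal complex, and let $R=Rp_*R\mathcal{H}om(\cE,\cE)$ for the projection $p:X\times W\to X$. As in \cite[\S4]{OT}, the complex $(\tau^{[1,3]}R)[1]$ has a symmetric resolution $[B\to F\to B^\vee]$, and the intrinsic normal cone gives an isotropic cone $C\subset F$. A topological orientation of $X$ gives an orientation of the orthogonal bundle $F$ by an algebraic construction.

The Serre dual of $\xi:\sO_X\to R[2]$ is a map $R[2]\to\sO_X$. It induces a map on the truncation since $\Hom(\sO_X[2],\sO_X)=0$, so it is a cosection in the sense of \cite[\S7]{KP}. Choose a complement $N\subset HH^2(W)$ of the radical of $\sB_v$. For a suitable resolution, the cosections in $N$ lift to maps $F\to\sO_X$ vanishing on $B$ \cite[\S7]{KP}. Their Gram matrix at every point is $\sB_v|_N$. Therefore we get an orthogonal decomposition
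\[ F=(N\otimes\sO_X)\oplus F^N. \]
By cone reduction \cite[Proposition 4.3]{KL}, the reduced cone $Y=C_\red$ lies in $F^N$. Let $\tau$ be the tautological section of $F^N|_Y$.

\begin{defi}\label{d:red}
Choose a topological orientation of $X$ and an orientation of $HH^2(W)/\ker\sB_v\cong N$. Together they orient $F^N|_Y$. The \emph{reduced virtual cycle} is
\[ [X]^\red=\sqrt e(F^N|_Y,\tau)[C]\in A_\rvd(X),\qquad \rvd=1-\tfrac12\chi(v,v)+\tfrac12\rho(v), \]
where $\sqrt e$ is the localized square root Euler class of \cite{OT,KP}. It is zero by definition if $\rvd\notin\ZZ$.
\end{defi}

This is the construction of \cite[\S4]{BKP}, with $HH^2(W)$ in place of $H^1(T_W)$, and it is independent of the resolution by the same argument. The complements $N$ and the lifts of the cosections vary in affine spaces, so the bivariance of $\sqrt e$ shows that it is independent of these too. Reversing either orientation changes the sign of $[X]^\red$.

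If $\sB_v=0$, we get the Oh-Thomas cycle. For curves and stable pairs on a hyperk\"ahler 4-fold, we get the reduced cycles of \cite[\S9]{KP}: there $N$ is a hyperbolic plane, together with the trace part $H^2(\sO_W)$ in the case of pairs. A nondegenerate subspace smaller than $N$ would give the zero cycle by \cite[\S8.3]{KP}.

An \emph{insertion} is a formal polynomial $\Phi$ in the descendents
\[ p_*(\ch_j(\cE)\cup x),\qquad x\in H^*(W,\QQ), \]
which is unchanged when $\ch(\cE)$ is multiplied by the exponential of a degree two class from $X$. It defines a cohomology class on $X$ even if $\cE$ is twisted. For ideal sheaves and pairs, all descendents of the canonical universal complex can be written in this form. The \emph{reduced invariants} of $X$ are the numbers $\int_{[X]^\red}\Phi$. We say that $\Phi$ is \emph{defined over $k$} if the classes $x$ in it are classes of algebraic cycles defined over $k$.

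Every step of Definition \ref{d:red} after the choice of orientations is algebraic, and conjugation preserves degrees of zero-cycles. So Theorem \ref{t:gal} has the following consequence.

\begin{coro}\label{c:conj}
The conjugate of $[X]^\red$ is the reduced virtual cycle of $X^\sigma$ for a topological orientation. With this orientation, $\int_{[X]^\red}\Phi=\int_{[X^\sigma]^\red}\Phi^\sigma$ for all insertions built from algebraic cycles.
\end{coro}

\subsection{The vanishing theorem}\label{S6.2}
Let $(W,\omega)$ be defined over $k$, and suppose that $v$ is the type of a perfect complex $E_0$ defined over $k$. We do not assume that $E_0$ is simple or stable. Then $\sB_v$ is defined over $k$. We let
\begin{align*}
\Delta(v)&=\text{the discriminant of }HH^2(W_k)/\ker\sB_v,\\
\delta(v)&=\text{the discriminant of }\Ext^2_{W_k}(E_0,E_0).
\end{align*}
For $a\in k^*/k^{*2}$, let $\kappa_a(\sigma)=\sigma(\sqrt a)/\sqrt a$. This character of $\Aut(\CC/k)$ determines $a$, because the fixed field of $\Aut(\CC/k)$ is $k$.

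By Corollary \ref{c:type}, $\Aut(\CC/k)$ preserves the set of complexes of type $v$. We say that $X$ is \emph{$k$-invariant} if it is preserved as well. The examples at the beginning of this section are $k$-invariant, provided that the class of the polarization is fixed in the case of Gieseker stability.

\begin{theo}\label{t:exact}
In this situation, the following hold.
\begin{enumerate}
\item The class $\delta(v)$ does not depend on $E_0$, and $\delta(v\pm v')=\delta(v)\delta(v')$.
\item If $X$ is a $k$-invariant moduli space of type $v$, then
\begin{equation}\label{e:sign}
\sigma[X]^\red=\kappa_{\Delta(v)\delta(v)}(\sigma)\,[X]^\red\qquad\text{for all }\sigma\in\Aut(\CC/k).
\end{equation}
\item If moreover $\Delta(v)\ne\delta(v)$ in $k^*/k^{*2}$, then $\int_{[X]^\red}\Phi=0$ for every insertion $\Phi$ defined over $k$.
\end{enumerate}
\end{theo}
\begin{proof}
(1) Serre duality pairs $\Ext^j$ with $\Ext^{4-j}$. So the quadratic line $\det R\Hom(E_0,E_0)$ is isomorphic over $k$ to $\det\Ext^2(E_0,E_0)$, and $\Aut(\CC/k)$ acts on $\Or(E_0)$ by $\kappa_{\delta(v)}$. For another choice $E_0'$, the bijection $t_{E_0,E_0'}$ is equivariant by Theorem \ref{t:gal}. This proves the independence. To compute $\delta(v\pm v')$, use a direct sum of two complexes, with one of them shifted in the case of a difference. The mixed terms in $\Ext^2$ form a split space, and a shift changes the form at most by a sign.

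(2) A topological orientation of $X$ has the form $o_E=t_{E_0,E}(o_0)$ with $o_0\in\Or(E_0)$. By Theorem \ref{t:gal},
\begin{equation}\label{e:oE}
\sigma(o_E)=t_{E_0,E^\sigma}(\sigma o_0)=\kappa_{\delta(v)}(\sigma)\,o_{E^\sigma}.
\end{equation}
An orientation of $HH^2(W)/\ker\sB_v$ is a vector of square $\pm1$ in its determinant, so $\sigma$ multiplies it by $\kappa_{\Delta(v)}(\sigma)$. The conjugate of $[X]^\red$ is the reduced cycle for the two conjugate orientations. This gives \eqref{e:sign}.

(3) Choose $\sigma$ for which the sign in \eqref{e:sign} is $-1$. It fixes $\Phi$ and preserves degrees, so the invariant equals its negative.
\end{proof}

After a single enlargement of $k$, the factor $\delta(v)$ disappears and all insertions are allowed.

\begin{theo}\label{t:van}
Every orientable Calabi-Yau 4-fold $(W,\omega)$ has a finitely generated field of definition $k$ with the following property. Every $v\in K_\alg(W)$ is the type of a complex defined over $k$, and if $\Delta(v)$ is not a square in $k$, then
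\[ \int_{[X]^\red}\Phi=0 \]
for every $k$-invariant moduli space $X$ of type $v$ and every insertion $\Phi$.
\end{theo}
\begin{proof}
Choose complexes $E_1,\dots,E_m$ whose types generate $K_\alg(W)$. Let $k$ be a finitely generated field over which $W$, $\omega$ and the $E_j$ are defined, and which contains square roots of the $\delta(E_j)$. Then $\delta(v)=1$ for all $v$ by Theorem \ref{t:exact} (1). Fix a prime $\ell$. The group $\Aut(\CC/k)$ acts on $H^*(W,\QQ_\ell)$ through the absolute Galois group of $k$. After a finite extension of $k$, we may assume that the Zariski closure $M$ of its image is connected.

Suppose that some invariant of $X$ is nonzero. Integration over $[X]^\red$ is then a nonzero linear form on the space of $\ell$-adic insertions involving at most $n$ factors and only $\ch_0,\dots,\ch_n$, for some $n$. With the appropriate Tate twists, this space is a representation of $M$: it is built from $H^*(W,\QQ_\ell)$ and $\QQ_\ell(-1)\subset H^2(W,\QQ_\ell)$ by tensor operations. By \eqref{e:sign}, $\Aut(\CC/k)$ acts on the linear form by $\kappa_{\Delta(v)}$. Thus $\kappa_{\Delta(v)}$ comes from an algebraic character $M\to\{\pm1\}$. As $M$ is connected, this character is trivial, and $\Delta(v)$ is a square.
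\end{proof}

For this field $k$ the N\'eron-Severi group is fixed, so the moduli spaces of Gieseker stable sheaves are $k$-invariant for all polarizations.

When the reduced obstruction spaces vanish, the cancellation can be seen on the moduli space itself.

\begin{coro}\label{c:semireg}
In the situation of Theorem \ref{t:exact} (3), suppose that $HH^2(W)\to\Ext^2(E,E)$ is surjective for all $E\in X$. Then $X$ is the disjoint union of two open subschemes that are exchanged by an element of $\Aut(\CC/k)$. In particular, $X$ is empty or disconnected.
\end{coro}
\begin{proof}
By \eqref{e:B}, the map $N\to\Ext^2(E,E)$ is an isometry. So an orientation of $N$ gives an orientation of $X$. Its ratio to a topological orientation is a locally constant function $X\to\{\pm1\}$. By \eqref{e:oE}, the values at $E$ and $E^\sigma$ differ by $\kappa_{\Delta(v)\delta(v)}(\sigma)$.
\end{proof}

\subsection{Density}\label{S6.3}
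Let $k$ be as in Theorem \ref{t:van}. Let $L\cong\ZZ^m$ be a quotient of $K_\alg(W)$ through which $v\mapsto\sB_v$ factors, and fix a norm on $L\otimes\RR$. Choose a subspace $N\subset HH^2(W_k)$ of dimension $\max_v\rho(v)$ on which some $\sB_v$ is nondegenerate. Then
\[ \Delta_N(v)=\det(\sB_v|_N) \]
is a nonzero homogeneous polynomial on $L$ with coefficients in $k$.

\begin{coro}\label{c:thin}
Suppose that $\Delta_N$ is not the square of a complex polynomial. Then only $O(T^{m-1/2}\log T)$ elements of $L$ of norm at most $T$ come from the type of a $k$-invariant moduli space with a nonzero reduced invariant. In particular, these elements have density zero.
\end{coro}
\begin{proof}
If $\Delta_N(v)\ne0$, it represents $\Delta(v)$. So for the elements in question, $\Delta_N(v)$ is a square in $k$, possibly zero. Let $A$ be a finitely generated normal $\QQ$-algebra with fraction field $k$ that contains the coefficients of $\Delta_N$. Then $\Delta_N(v)$ is a square in $A$. Being a square over the algebraic closure is a closed condition on homogeneous polynomials. Hence there is a homomorphism from $A$ to a number field $k_0$ under which $\Delta_N$ remains a geometric nonsquare. Our elements therefore lie in the image of the $k_0$-points of a geometrically irreducible double cover of affine space. They form a thin subset of $\QQ^m$, and the bound is Cohen's estimate for thin sets \cite[\S\S3.2, 3.4]{Se}.
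\end{proof}

\section{Hyperk\"ahler 4-folds and sextic 4-folds}\label{S7}

We compute the discriminants in the two main families of examples.

\subsection{Hyperk\"ahler 4-folds}\label{S7.1}
Let $W$ be a projective irreducible holomorphic symplectic 4-fold. Let $q$ be its Beauville-Bogomolov form and $c$ the Fujiki constant, so that $\int_Wx^4=3c\,q(x)^2$. There is a nonzero rational number $c'$ with $\int_Wc_2(W)xy=c'q(x,y)$. In particular, $q$ is defined on Hodge cohomology over any field of definition $k$. For $K3^{[2]}$ type, $c=1$ and $c'=30$.

Choose a symplectic form $\theta$ over $k$, and put $\omega=\theta^2/2$. Define $\beta\in H^2(\sO_W)$, $\pi\in H^0(\wedge^2T_W)$ and, for $x\in H^1(\Omega_W)$, $\xi_x\in H^1(T_W)$ by
\[ q(\theta,\beta)=1,\qquad \pi\ctr\omega=\theta,\qquad \xi_x\ctr\theta=x. \]
For a topological type $v$, let $v_j\in H^{2j}(W,\QQ)$ be the components of its Mukai vector, and put $a=\int_Wv_2\theta\beta$.

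\begin{lemm}\label{l:matrix}
Up to changing the signs of $\beta$, $\xi_x$ and $\pi$, the matrix of $\sB_v$ on the three summands of $HH^2(W)$ is
\begin{equation}\label{e:matrix}
\begin{pmatrix}
c\,v_0 & c\,q(v_1,y) & a\\
c\,q(v_1,x) & \int_Wv_2xy-a\,q(x,y) & \int_Wv_3x\\
a & \int_Wv_3y & 2\int_Wv_4
\end{pmatrix}.
\end{equation}
\end{lemm}
\begin{proof}
In \eqref{e:B}, we move the contractions from the Mukai vector to $\omega$. This costs a sign that depends only on the summand of $HH^2(W)$. Contraction with $\xi_x$ is a derivation that kills $c_2(W)$, so it is skew for $q$. This gives $\xi_x\ctr y=-q(x,y)\beta$. We also have $\pi\ctr\theta=2$. So the products of two classes act on $\omega$ by
\begin{gather*}
\beta\beta\ctr\omega=\tfrac12\theta^2\beta^2,\qquad \beta\xi_x\ctr\omega=x\theta\beta,\qquad \beta\pi\ctr\omega=\theta\beta,\\
\xi_x\xi_y\ctr\omega=xy-q(x,y)\theta\beta,\qquad \xi_x\pi\ctr\omega=x,\qquad \pi\pi\ctr\omega=2.
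\end{gather*}
Pair these with the Mukai vector and use the Fujiki relation.
\end{proof}

As a check, for $\sO_W$ on a 4-fold of $K3^{[2]}$ type we have $v_2=c_2(W)/24$ and $\int_Wv_4=25/32$. The nonzero entries of \eqref{e:matrix} are the four corners $1,\frac54,\frac54,\frac{25}{16}$. So the rank is one, as it must be since $\Ext^2(\sO_W,\sO_W)=\CC$.

Let $h$ be a polarization, and suppose that the $v_j$ are polynomials in $h$ and $c_2(W)$. Then $a$ is rational, and the classes $\xi_x$ with $q(x,h)=0$ lie in the radical of $\sB_v$. We define
\[ D(v)\in\QQ \]
to be the determinant of \eqref{e:matrix} with $x=y=h$. It is a cubic form in $v$. If $D(v)\neq 0$, then $\rho(v)=3$ and $\Delta(v)=D(v)$.

\begin{theo}\label{t:hk}
Let $W$ be an orientable projective hyperk\"ahler 4-fold, for example one of $K3^{[2]}$ type. Consider the $k$-invariant moduli spaces, with $k$ as in Theorem \ref{t:van}.
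\begin{enumerate}
\item The types with a nonzero reduced invariant have density zero in $K_\alg(W)$ modulo torsion.
\item There is a finite set $\Sigma\subset\QQ^*$ with the following property. If the $v_j$ are polynomials in $h$ and $c_2(W)$, and some reduced invariant of type $v$ is nonzero, then $D(v)=e\,r^2$ with $e\in\Sigma$ and $r\in\QQ$.
\item Consider Hilbert schemes or stable pairs whose sheaves have $\ch_2=sh^2+tc_2(W)$ with $s\ne0$, a fixed $\ch_3\in\QQ h^3$, and Euler characteristic $n$. Only $O(\sqrt T)$ values of $n$ with $|n|\le T$ give a nonzero reduced invariant.
\end{enumerate}
\end{theo}
\begin{proof}
(1) Let $N_1$ be the span of $\beta$, $\pi$ and the $\xi_x$ with $x\in\NS(W)$. Let $N_2$ consist of the $\xi_y$ with $y$ orthogonal to $\NS(W)$. Such a $y$ pairs to zero with every Hodge class of degree six. So by \eqref{e:matrix}, $N_1$ and $N_2$ are orthogonal for every $\sB_v$, and $\sB_v|_{N_2}$ depends only on $v_2$.

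Take $v_0=1$, $v_1=v_3=0$ and $v_2=\sum e_j^2$, where the $e_j$ form an orthogonal basis of $\NS(W)_\QQ$. The middle block of $\sB_v|_{N_1}$ is then $2c\sum q(e_j,x)q(e_j,y)$, which is nondegenerate. So $\det\sB_v|_{N_1}$ is a nonzero multiple of $2c\int_Wv_4-a^2$. It follows that in \S\ref{S6.3} we may take for $N$ the sum of $N_1$ and a subspace of $N_2$, and that $\Delta_N$ has degree exactly one in $v_4$. Hence $\Delta_N$ is not a square, and Corollary \ref{c:thin} applies.

(2) The algebraic closure of $\QQ$ in $k$ is a number field. So only finitely many classes in $\QQ^*/\QQ^{*2}$ become squares in $k$. Let $\Sigma$ represent them, and apply Theorem \ref{t:van}.

(3) Here $v_0=1$ and $v_1=0$, and the middle entry of the matrix defining $D(v)$ is $-2cs\,q(h)^2\neq0$. Changing $n$ only changes $v_4$. So $D(v)$ is a nonconstant affine function of $n$ with rational coefficients, and (2) gives the bound.
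\end{proof}

For one-dimensional sheaves, \eqref{e:matrix} is a hyperbolic plane plus a radical. The theorem imposes no condition on them, in agreement with the nonzero invariants found in \cite{COT}. For surfaces the condition can be made completely explicit.

\begin{exam}\label{x:fano}
Let $W$ be the variety of lines on a smooth cubic 4-fold containing a coordinate line. Let $k$ be generated over $\QQ(i)$ by the coefficients, and assume that $\QQ(i)$ is algebraically closed in $k$. This holds for rational coefficients and for very general coefficients. A rational number is then a square in $k$ if and only if its absolute value is a rational square.

Let $x\in W(k)$ be the coordinate line and $h$ the Pl\"ucker class, so that $q(h)=6$. We have $\delta(\sO_W(m))=\int_W\beta^2\omega=1$. We also have $\delta(\sO_x)=1$, since $\Ext^2(\sO_x,\sO_x)=\wedge^2T_xW$ is split. By Theorem \ref{t:exact}, if $v$ is an integral combination of these classes, then the reduced invariants with insertions over $k$ vanish unless $|D(v)|$ is a rational square.

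For instance, the ideal sheaf of the disjoint union of $j\ge1$ points and an intersection of two hyperplane sections has type
\[ v=2[\sO_W(-1)]-[\sO_W(-2)]-j[\sO_x]. \]
By \eqref{e:matrix}, the form of $\sO_W(m)$ is the square of the linear form $(1,6m,\frac54+3m^2)$, and the form of $\sO_x$ is twice the square of $(0,0,1)$. So $D(v)=144j$. Since $\chi(\sO_W(1))=15$, the Hilbert scheme of this type has $\rvd=25+j$. Its reduced invariants with insertions over $k$ vanish unless $j$ is a perfect square.
\end{exam}

\subsection{Sextics containing a plane}\label{S7.2}
Let $W\subset\PP^5$ be a smooth sextic containing a coordinate plane $P$, with hyperplane class $H$. Let $k$ be generated over $\QQ(i)$ by its coefficients. As before, assume that $\QQ(i)$ is algebraically closed in $k$, which holds for rational and for very general coefficients.

\begin{theo}\label{t:plane}
Let $X$ be a Hilbert scheme or a moduli space of stable pairs on $W$ with surface class $dH^2+mP$, where $d,m\in\ZZ$ and $m\ne0$. Unless $|m|$ is an odd square, all reduced invariants of $X$ with insertions defined over $k$ vanish.
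\end{theo}
\begin{proof}
The integral cohomology of $W$ is torsion free, and $H^6$ and $H^8$ are generated by a line and a point in $P$. So the type $v$ of $X$ is an integral combination of the classes $[\sO_W(j)]$ and $[\sO_P(j)]$, in which the coefficients of the latter add up to $-m$.

Since $H^2(\sO_W)=0$, line bundles have $\sB=0$ and $\delta=1$. We have $HH^2(W)=H^1(T_W)$, so the sheaves $\sO_P(j)$ all have the same form $\sB_P$. They also have the same class $\delta_P$. The normal bundle sequence gives
\[ \Ext^2(\sO_P,\sO_P)=H^1(N_{P/W})=\mathrm{coker}\big(H^0(\sO_P(1))^{\oplus3}\to H^0(\sO_P(6))\big). \]
The map is given by three quintics without a common zero, so the cokernel has dimension $28-9=19$. The obstruction map from $H^1(T_W)$ restricts a sextic polynomial to $P$, so it is surjective (cf. \cite[\S1.4]{BKP}). By \eqref{e:B}, $\sB_P$ has rank $19$ and discriminant $\delta_P$. Therefore
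\[ \rho(v)=19,\qquad \Delta(v)=m^{19}\delta_P,\qquad \delta(v)=\delta_P^{\,m}. \]
The Euler form is symmetric, with $\chi(\sO_W,\sO_W)=2$ and $\chi(\sO_P,\sO_P)=21$. So $\chi(v,v)\equiv m$ modulo $2$. If $m$ is even, then $\rvd\notin\ZZ$ and $[X]^\red=0$. If $m$ is odd, then $\Delta(v)=\delta(v)$ only when $m$ is a square in $k$. We conclude by Theorem \ref{t:exact}.
\end{proof}

For $d=0$ and $m=1$, the plane itself is an isolated reduced point of its Hilbert scheme and contributes $\pm1$ \cite[\S1.4]{BKP}.

\subsection{The Fermat sextic}\label{S7.3}
Let $W$ be the sextic $x_0^6+\dots+x_5^6=0$. Algebraic classes span $H^{2,2}(W)$ over $\CC$ \cite{Sh,Be}. So $L=\ch_2(K_\alg(W))$ is a lattice of rank $1752$, and $\sB_v$ depends only on $\ch_2(v)\in L$.

\begin{theo}\label{t:fermat}
For all $\gamma\in L$ outside a set of density zero, every reduced invariant of every moduli space of Gieseker stable sheaves, ideal sheaves or stable pairs with $\ch_2=\gamma$ on the Fermat sextic is zero.
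\end{theo}
\begin{proof}
By Corollary \ref{c:thin}, it is enough to show that the determinant of $\sB_\gamma$ on $H^1(T_W)$ is not a square as a polynomial in $\gamma\in H^{2,2}(W)$. In particular it is then nonzero.

Let $J=\CC[x_0,\dots,x_5]/(x_0^5,\dots,x_5^5)$ be the Jacobian ring. We have $H^1(T_W)=J_6$ and $H^{2,2}_{\mathrm{prim}}(W)=J_{12}$. Up to a nonzero constant, $\sB_\gamma(\xi,\xi')$ is the product $\gamma\xi\xi'\in J_{24}\cong\CC$ \cite{CG}. Write $J=\CC[x_0]/(x_0^5)\otimes S$. Then $S$ is the cohomology ring of $(\PP^4)^5$, with top degree $20$ and ample class $y=x_1+\dots+x_5$. We restrict the determinant to the subspace of classes
\[ \gamma=\sum_{r=0}^4u_r\,x_0^{4-r}y^{8+r},\qquad u_r\in\CC, \]
and we put $u_r=0$ for $r>4$. Let $Q_j\subset S_j$ be the primitive part with respect to $y$. The Lefschetz decomposition gives
\[ J_6=\bigoplus_{j=0}^6\ \bigoplus_{s=0}^{n_j-1}x_0^s\,y^{6-j-s}Q_j,\qquad n_j=\min(5,7-j). \]
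Summands with different $j$ are orthogonal for $\sB_\gamma$. For $f,f'\in Q_j$, we have
\[ \gamma\cdot x_0^sy^{6-j-s}f\cdot x_0^ty^{6-j-t}f'=u_{s+t}\,x_0^4\,y^{20-2j}ff'. \]
The pairing $y^{20-2j}ff'$ is nondegenerate on $Q_j$ by the hard Lefschetz theorem. Hence $\det\sB_\gamma$ is a nonzero constant multiple of
\[ \prod_{j=0}^6H_{n_j}^{\dim Q_j},\qquad H_n=\det(u_{s+t})_{0\le s,t<n}. \]
We have $H_5=u_4^5$. For $n\le4$, the polynomial $H_n$ contains the monomial $\pm u_{n-1}^n$, so it is not divisible by $u_4$. The equality $n_j=5$ holds exactly for $j\le2$, and
\[ \dim Q_0+\dim Q_1+\dim Q_2=\dim S_2=15. \]
So $u_4$ divides the restricted determinant exactly $75$ times. Since $75$ is odd, the determinant is not a square.
\end{proof}

\end{document}
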